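\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathbb R}

\title[Blow-up near excited states on a star graph]
{On the instability by blow-up of excited states for the NLS-$\delta$ equation on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55, 35B44; Secondary: 81Q35, 37K45.}
\keywords{Nonlinear Schr\"odinger equation, star graph, excited state, strong instability, virial inequality.}

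\begin{document}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation with power $p$ on a star graph with an attractive $\delta$-interaction. Its excited states, which consist of bumps and tails, are known to be orbitally unstable. We prove that they are unstable by finite-time blow-up: at every frequency if $p=5$, and at all frequencies near the existence threshold if $p>5$. For $p=5$ we also show that, in the symmetry class of an excited state and below its mass and energy, the mass on the tail edges alone decides between blow-up and global existence. The main tool is a virial inequality whose weight is centered away from the vertex.
\end{abstract}

\maketitle

\section{Introduction}
Denote by $\GG$ the metric graph formed by $N\geq3$ half-lines with a common endpoint. This paper deals with the NLS-$\delta$ equation
\begin{equation}\label{NLS}
i\partial_t\bb U-\bb H\bb U+|\bb U|^{p-1}\bb U=0
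\end{equation}
for $\bb U=(u_j)_{j=1}^N:\RR\times\RR_+\to\mathbb C^N$. The power is taken on each edge separately, $\bb H\bb U=(-u_j'')_{j=1}^N$, and
\[
\dom(\bb H)=\Big\{\bb U\in H^2(\GG):\ u_1(0)=\dots=u_N(0),\ \sum_{j=1}^Nu_j'(0)=\alpha u_1(0)\Big\}.
\]

The standing waves $e^{i\omega t}\bb\Phi$ of \eqref{NLS} were found by Adami, Cacciapuoti, Finco and Noja \cite{ACFN14}. For $\alpha\neq0$ their profiles are, up to symmetries, certain explicit functions $\bb\Phi_k$, where $0\le k\le[\frac{N-1}2]$ and $\omega>\frac{\alpha^2}{(N-2k)^2}$. If $\alpha<0$, then $\bb\Phi_k$ has $k$ bumps and $N-k$ tails, and the profiles with $k\geq1$ are called \emph{excited states}.

Angulo Pava and Goloshchapova \cite[Theorem 1.1(i)]{AG} proved that the excited states are orbitally unstable for all $\omega$ if $1<p\le5$, and for $\omega\in(\frac{\alpha^2}{(N-2k)^2},\omega_k^*)$ if $p>5$. Kairzhan \cite{Kai} obtained orbital instability for all $p>1$ and all $\omega$. These theorems say that some solutions leave a small neighborhood of the orbit, but not what happens to them afterwards.

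A standing wave is \emph{strongly unstable} if every $H^1$-neighborhood of its profile contains initial data whose solutions blow up in finite time. This implies orbital instability, and it requires $p\geq5$, since all solutions are global for $p<5$ \cite{ACFN14}. Goloshchapova and Ohta \cite{GO} proved strong instability of the symmetric profile $\bb\Phi_0$, for $\alpha>0$, $p\geq5$, and for $\alpha<0$, $p>5$ with $\omega$ large. They use that $\bb\Phi_0$ minimizes the action among symmetric functions on the Nehari manifold. An excited state has Morse index two even in its own symmetry class \cite{AG}, so it has no such characterization.

The other blow-up results on $\GG$ that we know of do not reach the excited states either. The dichotomy in \cite{HIIS} concerns $\alpha\geq0$ and data below a ground state level. For $p=5$, blow-up solutions with the mass of $N/2$ line solitons and of one line soliton were constructed in \cite{GLR} and \cite{BGG} respectively. The mass of every excited state lies strictly between these values.

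Our main result replaces orbital instability by strong instability.

\begin{theorem}\label{main}
Let $\alpha<0$, $k\in\{1,\dots,[\frac{N-1}2]\}$, and let $\bb\Phi_k$ be given by \eqref{Phi}.
\begin{itemize}
\item[$(i)$] If $p=5$, then $e^{i\omega t}\bb\Phi_k$ is strongly unstable for every $\omega>\frac{\alpha^2}{(N-2k)^2}$.
\item[$(ii)$] If $p>5$, then there is $\omega_k^\sharp>\frac{\alpha^2}{(N-2k)^2}$ such that $e^{i\omega t}\bb\Phi_k$ is strongly unstable for every $\omega\in(\frac{\alpha^2}{(N-2k)^2},\omega_k^\sharp)$.
\end{itemize}
In both cases the blow-up data can be chosen in the space $\EE_k$ defined below.
\end{theorem}

Item $(i)$ comes from a complete dichotomy below the excited state. It needs neither closeness to $\bb\Phi_k$ nor finite variance. Here $M$ and $E$ are the mass and the energy.

\begin{theorem}\label{dich}
Let $p=5$, $\alpha<0$, $k\in\{1,\dots,[\frac{N-1}2]\}$, $\omega>\frac{\alpha^2}{(N-2k)^2}$, and $\theta=\arccos\frac{|\alpha|}{(N-2k)\sqrt\omega}$. Suppose that $\bb U_0\in\EE_k$ satisfies
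\begin{equation}\label{below}
\begin{split}
M(\bb U_0)&\le M(\bb\Phi_k)=\tfrac{\sqrt3}2\big(k\pi+(N-2k)\theta\big),\\
E(\bb U_0)&<E(\bb\Phi_k)=-\tfrac14|\alpha|\sqrt{3\omega}\,\sin\theta .
\end{split}
\end{equation}
Then the mass $m$ of $\bb U_0$ on the $N$-th edge differs from $\frac{\sqrt3}2\theta$, the mass of one tail of $\bb\Phi_k$. Moreover:
\begin{itemize}
\item[$(i)$] if $m<\frac{\sqrt3}2\theta$, the solution blows up in finite time in both time directions;
\item[$(ii)$] if $m>\frac{\sqrt3}2\theta$, the solution is global and bounded in $H^1(\GG)$;
\item[$(iii)$] every $H^1$-neighborhood of $\bb\Phi_k$ contains data of both kinds.
\end{itemize}
\end{theorem}

We do not decide strong instability for $p>5$, $\omega\geq\omega_k^\sharp$, nor for $\alpha>0$, $k\geq1$. The number $\omega_k^\sharp$ is not explicit.

The proofs use a variance centered at an interior point of the bump edges. Its second derivative contains traces of $\bb U'$ at the vertex, which the energy does not control. Because tails outnumber bumps, these traces enter with a favorable sign. A related sign makes the momentum monotone on balanced Kirchhoff graphs, as discovered by Kairzhan and Pelinovsky \cite{KP} and used in \cite{KPG}. The new point is that one choice of center and convexity turns the whole vertex term, including the attractive $\delta$-interaction, into minus a square that vanishes at $\bb\Phi_k$. Other borrowed ideas are credited where they appear.

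\begin{notation}
From now on $\alpha<0$, $p\geq5$, and
\[
n=N-k>k\geq1,\qquad \sigma=\frac{|\alpha|}{n-k}.
\]
The spaces $L^q(\GG)$ and $H^s(\GG)$ are direct sums over the edges. We write $\|\cdot\|_q$ for the $L^q$-norm and $(\cdot,\cdot)$ for the real $L^2$-product or the corresponding duality. Let $\EE$ be the space of functions in $H^1(\GG)$ that are continuous at the vertex, and
\begin{gather*}
\EE_k=\{\bb U\in\EE: u_1=\dots=u_k,\ u_{k+1}=\dots=u_N\},\\
\Sigma_k=\{\bb U\in\EE_k: x\bb U\in L^2(\GG)\}.
\end{gather*}
The function equal to $u$ on the first $k$ edges and to $v$ on the last $n$ edges is written $[u,v]$. For $\bb U\in\EE$ we put
\begin{gather*}
\rho(\bb U)=|u_1(0)|^2,\qquad M(\bb U)=\|\bb U\|_2^2,\qquad G(\bb U)=\|\bb U\|_{p+1}^{p+1},\\
E(\bb U)=\tfrac12\|\bb U'\|_2^2+\tfrac\alpha2\rho(\bb U)-\tfrac1{p+1}G(\bb U).
\end{gather*}
\end{notation}

\section{Preliminaries}
\subsection{Well-posedness}
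The next statement collects results from \cite{ACFN14}, \cite[Section 2]{AG} and \cite[Section 2]{GO}.

\begin{theorem}\label{wp}
For each $\bb U_0\in\EE_k$, equation \eqref{NLS} has a unique maximal solution $\bb U\in C(\mathcal I,\EE_k)\cap C^1(\mathcal I,\EE')$ with $\bb U(0)=\bb U_0$. It conserves $M$ and $E$ and depends continuously on $\bb U_0$, locally uniformly in time. Its $H^1$-norm tends to infinity at any finite endpoint of $\mathcal I$. If $\bb U_0\in\Sigma_k$, then $\bb U\in C(\mathcal I,\Sigma_k)$.
\end{theorem}

If in addition $\bb U_0\in\dom(\bb H)$, then
\begin{equation}\label{reg}
\bb U\in C(\mathcal I,\dom(\bb H))\cap C^1(\mathcal I,L^2(\GG)).
\end{equation}
Indeed, on compact subintervals $\bb U$ is bounded in $L^\infty$, so Gronwall's lemma gives
\[
\|\bb U(t+h)-\bb U(t)\|_2\le C\|\bb U(h)-\bb U_0\|_2\le C|h|.
\]
Hence $|\bb U|^{p-1}\bb U$ is locally Lipschitz in $t$ with values in $L^2(\GG)$. The linear equation with such a source and with data in $\dom(\bb H)$ has the regularity \eqref{reg}, see \cite[Section 4.1]{CH}.

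\subsection{Standing waves}
Let
\[
Q_\omega(x)=\Big[\tfrac{(p+1)\omega}2\sech^2\big(\tfrac{(p-1)\sqrt\omega}2x\big)\Big]^{\frac1{p-1}}.
\]
For $\omega>\sigma^2$, the excited state of \cite{ACFN14} reads
\begin{equation}\label{Phi}
\bb\Phi_k=[Q_\omega(\cdot-b),Q_\omega(\cdot+b)],\qquad \sqrt\omega\tanh\big(\tfrac{(p-1)\sqrt\omega}2b\big)=\sigma .
\end{equation}
It is a critical point of the action $S=E+\frac\omega2M$.

\subsection{Virial inequalities}
Given $\ell>0$ and $a>0$, consider the weight
\begin{equation}\label{psi}
\psi=\big[(x-\ell)^2,\ \ell^2+\tfrac{2k\ell}nx+ax^2\big].
\end{equation}
It is continuous at the vertex, and its $N$ derivatives there add up to zero. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R\geq2\ell$ let $\psi_R(x)=\ell^2+\int_0^x\psi'(y)\chi(y/R)\,dy$ on each edge. Set
\[
V(\bb U)=\int_\GG\psi|\bb U|^2dx,\qquad A(\bb U)=2\im\int_\GG\psi'\,\overline{\bb U}\bb U'dx,
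\]
and define $V_R$, $A_R$ in the same way with $\psi_R$. Along a solution we write $V(t)$ for $V(\bb U(t))$, and similarly for the other functionals.

\begin{proposition}\label{virial}
Let $\bb U$ be a solution in $\EE_k$, and let $t_1<t_2$ belong to $\mathcal I$.
\begin{itemize}
\item[$(i)$] If $\ell=\frac1{2\sigma}$ and $a=\frac kn$, then $\dot V_R=A_R$ and
\[
A_R\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\GG\Big\{\psi_R''\Big(4|\bb U'|^2-\tfrac{2(p-1)}{p+1}|\bb U|^{p+1}\Big)-\psi_R''''|\bb U|^2\Big\}dx\,dt.
\]
\item[$(ii)$] If $\ell>0$, $a=1$ and $\bb U_0\in\Sigma_k$, then $\dot V=A$ and
\[
A\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big\{16E-\tfrac{4(p-5)}{p+1}G(t)+\Big(8|\alpha|+\tfrac{4k\ell\alpha^2}{n^2-k^2}\Big)\rho(t)\Big\}dt.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Pairing \eqref{NLS} with $i\psi_R\bb U\in\EE$ gives $\dot V_R=A_R$. For any function $\bb U\in C^1(\mathcal I,\EE)$, integration by parts gives
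\[
\dot A_R=2\im\int_\GG\overline{\partial_t\bb U}\,(2\psi_R'\bb U'+\psi_R''\bb U)\,dx,
\]
since the vertex term is a multiple of $\sum_j\psi_j'(0)=0$. By mollification in time, this formula extends to $C(\mathcal I,\EE)\cap C^1(\mathcal I,L^2)$.

Assume first that $\bb U_0\in\dom(\bb H)$, so that \eqref{reg} holds. Insert $\partial_t\bb U=i(\bb U''+|\bb U|^{p-1}\bb U)$ and integrate by parts on each edge. The nonlinear vertex term is again a multiple of $\sum_j\psi_j'(0)$, and $\psi_R'''$ vanishes near the vertex. We obtain
\begin{equation}\label{id}
\dot A_R=\int_\GG\Big\{\psi_R''\Big(4|\bb U'|^2-\tfrac{2(p-1)}{p+1}|\bb U|^{p+1}\Big)-\psi_R''''|\bb U|^2\Big\}dx+4B,
\end{equation}
where $2B=\sum_j\{\psi_j'(0)|u_j'(0)|^2+\psi_j''(0)\re(\overline{u_j(0)}u_j'(0))\}$. Write $\bb U=[u,v]$, $\xi=u(0)$, $X=u'(0)$, $Y=v'(0)$. Then
\[
B=k\ell(|Y|^2-|X|^2)+\re\big(\bar\xi(kX+anY)\big),\qquad kX+nY=\alpha\xi .
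\]
Since $\alpha=-(n-k)\sigma$, the vertex condition is equivalent to
\[
k(X-\sigma\xi)+n(Y+\sigma\xi)=0.
\]
In case $(i)$ we have $2\ell\sigma=1$ and $an=k$, so
\[
B=k\ell\big(|Y+\sigma\xi|^2-|X-\sigma\xi|^2\big)=-k\ell\Big(1-\frac{k^2}{n^2}\Big)|X-\sigma\xi|^2\le0 .
\]
In case $(ii)$ the second term of $B$ equals $\alpha|\xi|^2\le0$, and by the Cauchy--Schwarz inequality
\[
n^2|Y|^2\le(k|X|+|\alpha\xi|)^2\le n^2\Big(|X|^2+\frac{\alpha^2|\xi|^2}{n^2-k^2}\Big).
\]
Thus $B\le k\ell\alpha^2\rho/(n^2-k^2)$.

Insert these bounds in \eqref{id} and integrate in time. The resulting inequalities involve only functionals that are continuous on $\EE_k$. They extend to all data in $\EE_k$ by density and continuous dependence, which proves $(i)$. For $(ii)$, let $R\to\infty$ by dominated convergence and use $8\|\bb U'\|_2^2=16E+8|\alpha|\rho+\frac{16}{p+1}G$.
\end{proof}

\section{The strong instability of excited states for the critical nonlinearity}
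In this section $p=5$, and $\theta=\arccos(\sigma/\sqrt\omega)\in(0,\frac\pi2)$.

\subsection{Energy estimates}
For $f\in H^1(\RR_+)$ define
\[
\Theta(f)=\frac2{\sqrt3}\|f\|_2^2,\qquad I(f)=\int_0^\infty\Big(|f'|^2-\frac13|f|^6\Big)dx .
\]
Then, for $\bb U=[u,v]\in\EE_k$,
\begin{equation}\label{split}
2E(\bb U)=k\big(I(u)+I(v)\big)+(n-k)\big(I(v)-\sigma\rho(\bb U)\big).
\end{equation}

The following lemma says that pieces of solitons minimize $I$ for given mass and boundary value. Its subcritical counterpart appears in \cite{AST}, and comparison with soliton pieces on each edge was used in \cite{ACFN16}. We give a direct proof by completing a square.

\begin{lemma}\label{half}
Let $\vartheta\in(0,\pi)$. If $f\in H^1(\RR_+)$ and $\Theta(f)\le\vartheta$, then
\begin{equation}\label{sharp}
I(f)\geq\frac{\cot\vartheta}{2\sqrt3}\,|f(0)|^4 .
\end{equation}
For $r>0$ let $q_{\vartheta,r}=Q_\lambda(\cdot+y)$, where $\sqrt{3\lambda}\sin\vartheta=r$ and $\tanh(2\sqrt\lambda\,y)=\cos\vartheta$. Then $\Theta(q_{\vartheta,r})=\vartheta$, $q_{\vartheta,r}(0)^2=r$, and $q_{\vartheta,r}$ gives equality in \eqref{sharp}.
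\end{lemma}

\begin{proof}
By continuity in $\vartheta$ we may assume $\Theta(f)<\vartheta$. The function
\[
h(x)=\frac1{\sqrt3}\cot\Big(\vartheta-\frac2{\sqrt3}\int_0^x|f|^2dy\Big)
\]
is then bounded, and $h'=(\frac23+2h^2)|f|^2$. Therefore
\begin{align*}
0\le\int_0^\infty\big|f'+h|f|^2f\big|^2dx&=\int_0^\infty\Big(|f'|^2+h^2|f|^6+\frac h2(|f|^4)'\Big)dx\\
&=I(f)-\frac{h(0)}2|f(0)|^4 ,
\end{align*}
which is \eqref{sharp}. Let $q=q_{\vartheta,r}$. The values of $\Theta(q)$ and $q(0)$ follow from $Q_\lambda^2=\sqrt{3\lambda}\sech(2\sqrt\lambda x)$ and $\int_s^\infty\sech=\arccos\tanh s$. The relations $q''=\lambda q-q^5$ and $(q')^2=\lambda q^2-\frac13q^6$ give $(qq')'=2((q')^2-\frac13q^6)$. Hence
\[
I(q)=-\tfrac12q(0)q'(0)=\tfrac12r\sqrt\lambda\cos\vartheta=\frac{\cot\vartheta}{2\sqrt3}\,r^2.\qedhere
\]
\end{proof}

By \eqref{Phi}, $\bb\Phi_k=[q_{\pi-\theta,r_0},q_{\theta,r_0}]$ with $r_0=\sqrt{3\omega}\sin\theta=\sqrt3\,\sigma\tan\theta$. The polynomial $\frac{\cot\theta}{2\sqrt3}r^2-\sigma r$ is minimal at $r=r_0$, so \eqref{split} gives
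\begin{equation}\label{EPhi}
2E(\bb\Phi_k)=(n-k)\min_{r\geq0}\Big(\frac{\cot\theta}{2\sqrt3}r^2-\sigma r\Big)=-\frac{|\alpha|r_0}2 .
\end{equation}
This confirms the values of the masses and of the energy stated in Theorem \ref{dich}.

\begin{proposition}\label{barrier}
Let $\bb U=[u,v]\in\EE_k$.
\begin{itemize}
\item[$(i)$] If $\Theta(v)\le\theta$, then $k(I(u)+I(v))\le2(E(\bb U)-E(\bb\Phi_k))$.
\item[$(ii)$] If $\Theta(v)=\theta$ and $M(\bb U)\le M(\bb\Phi_k)$, then $E(\bb U)\geq E(\bb\Phi_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\Theta(v)\le\theta$, then \eqref{sharp} and \eqref{EPhi} show that the last term of \eqref{split} is at least $2E(\bb\Phi_k)$. This is $(i)$. Under the assumptions of $(ii)$ we have $\Theta(u)\le\pi-\theta$. As $\cot(\pi-\theta)=-\cot\theta$, Lemma \ref{half} gives $I(u)+I(v)\geq0$, and $(ii)$ follows from $(i)$.
\end{proof}

\begin{lemma}\label{inner}
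There is $\varepsilon>0$ such that $\|\bb U'\|_2^2\geq\frac13(1+\varepsilon)^2\|\bb U\|_6^6$ for all $\bb U=[u,v]\in\EE_k$ with $M(\bb U)\le M(\bb\Phi_k)$ and $\Theta(v)\geq\theta$.
\end{lemma}

\begin{proof}
The point $(\Theta(u),\Theta(v))$ lies in the triangle
\[
\Delta=\{(s,\tau):\ s\geq0,\ \tau\geq\theta,\ ks+n\tau\le k\pi+(n-k)\theta\}.
\]
On $\Delta$ we have $s+\tau\le\pi$ and $ks+n\tau<N\pi/2$. In particular $\Delta\subset[0,\pi)^2$. We claim that $F(s,\tau)=k\cot s+n\cot\tau$ is positive on $\Delta$, where $\cot0=+\infty$. If $\tau<\frac\pi2$, then $F\geq(n-k)\cot\tau>0$. If $\tau\geq\frac\pi2$, then $0\le\tau-\frac\pi2<\frac kn(\frac\pi2-s)$, and convexity of the tangent gives
\[
-n\cot\tau=n\tan(\tau-\tfrac\pi2)<n\tan\big(\tfrac kn(\tfrac\pi2-s)\big)\le k\cot s .
\]

The map $F:[0,\pi)^2\to(-\infty,+\infty]$ is continuous and $\Delta$ is compact. So, for small $\varepsilon>0$, the set $(1+\varepsilon)\Delta+(\varepsilon,\varepsilon)$ lies in $(0,\pi)^2$ and $F$ is positive on it. Lemma \ref{half} now gives $kI(\sqrt{1+\varepsilon}\,u)+nI(\sqrt{1+\varepsilon}\,v)\geq0$, which is the assertion.
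\end{proof}

\subsection{Blow-up and global existence}
\begin{proof}[Proof of Theorem \ref{dich}]
Let $\bb U(t)=[u(t),v(t)]$ be the solution. Conditions \eqref{below} are conserved, so $\Theta(v(t))\neq\theta$ for all $t$ by Proposition \ref{barrier}$(ii)$. By continuity, $\Theta(v(t))-\theta$ has constant sign.

$(i)$ Take $\ell=\frac1{2\sigma}$ and $a=\frac kn$ in \eqref{psi}, and let $d=4(E(\bb\Phi_k)-E(\bb U_0))>0$. Since $\psi''=[2,\frac{2k}n]$, Proposition \ref{barrier}$(i)$ gives, for all $t\in\mathcal I$,
\begin{equation}\label{neg}
4\int_\GG\psi''\Big(|\bb U'|^2-\frac13|\bb U|^6\Big)dx=8k\big(I(u)+I(v)\big)\le-4d .
\end{equation}

To pass from $\psi$ to $\psi_R$ we follow Ogawa and Tsutsumi \cite{OT}; see \cite{HIM} for star graphs. The constants below do not depend on $R$ or $t$. On each edge, $g=\psi''-\psi_R''$ is smooth and bounded, vanishes on $[0,R]$, and satisfies $|g''|\le CR^{-2}$. It is nonnegative, because $\chi'\le0$ and $\psi'\geq0$ for $x\geq\ell$. Extend $g$ by zero to $\RR$. Taylor's formula gives $|g'|^2\le2g\sup|g''|$, so $\sqrt g$ is Lipschitz with constant $C/R$. For $f\in H^1(\RR_+)$ and $\mu=\int_R^\infty|f|^2dx$, it follows that
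\[
\sup\big(\sqrt g\,|f|^2\big)\le2\sqrt\mu\,\|\sqrt gf'\|_2+\frac{C\mu}R,\qquad
\int_0^\infty g|f|^6dx\le8\mu^2\|\sqrt gf'\|_2^2+\frac{C\mu^3}{R^2}.
\]
Let $\mu_R(t)$ be the total mass of $\bb U(t)$ in $\{x\geq R\}$. Whenever $\mu_R(t)\le\frac12$, the last estimate yields
\[
\int_\GG g\Big(|\bb U'|^2-\frac13|\bb U|^6\Big)dx\geq-CR^{-2}.
\]
Also $|\psi_R''''|\le CR^{-2}$. Combine these bounds with \eqref{neg} and Proposition \ref{virial}$(i)$. For large $R$, and as long as $\mu_R\le\frac12$ on $[0,t]$, we obtain
\begin{equation}\label{concave}
V_R(t)\le V_R(0)+A_R(0)t-dt^2\le V_R(0)+\frac{A_R(0)^2}{4d}.
\end{equation}
By dominated convergence, $V_R(0)=o(R^2)$ and $A_R(0)=o(R)$ as $R\to\infty$. Moreover $\mu_R\le CR^{-2}V_R$. Fix $R$ so large that \eqref{concave} implies $\mu_R(t)\le\frac14$. By continuity, \eqref{concave} then holds for all positive $t\in\mathcal I$. Since $V_R\geq0$, the interval $\mathcal I$ is bounded above. Applying this to the solution $\overline{\bb U(-t)}$ shows that it is bounded below.

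$(ii)$ Lemma \ref{inner} and $\rho(\bb U)\le2\|\bb U\|_2\|\bb U'\|_2$ give
\[
2E(\bb U_0)\geq\big(1-(1+\varepsilon)^{-2}\big)\|\bb U'(t)\|_2^2-2|\alpha|\,\|\bb U_0\|_2\|\bb U'(t)\|_2 .
\]
Hence $\bb U$ is bounded in $H^1(\GG)$, and it is global by Theorem \ref{wp}.

$(iii)$ For $\tau$ near $\theta$ put $s(\tau)=\pi-\theta-\frac nk(\tau-\theta)$ and $\bb U^\tau=[q_{s(\tau),r_0},q_{\tau,r_0}]\in\EE_k$. Then $M(\bb U^\tau)=M(\bb\Phi_k)$, and $\bb U^\tau\to\bb U^\theta=\bb\Phi_k$ in $H^1(\GG)$ as $\tau\to\theta$. By Lemma \ref{half},
\[
2E(\bb U^\tau)=\frac{r_0^2}{2\sqrt3}\,e(\tau)-|\alpha|r_0,\qquad e(\tau)=k\cot s(\tau)+n\cot\tau .
\]
We compute
\[
e'(\theta)=0,\qquad e''(\theta)=2n\Big(1-\frac nk\Big)\frac{\cos\theta}{\sin^3\theta}<0.
\]
So $\bb U^\tau$ satisfies \eqref{below} for $\tau\neq\theta$ close to $\theta$. It falls under $(i)$ if $\tau<\theta$ and under $(ii)$ if $\tau>\theta$.
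\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
Combine items $(i)$ and $(iii)$ of Theorem \ref{dich}.
\end{proof}

\begin{remark}
The energy level in \eqref{below} cannot be raised. The excited state with a frequency $\omega'<\omega$ has smaller mass and smaller tail mass than $\bb\Phi_k$, and its energy tends to $E(\bb\Phi_k)$ as $\omega'\to\omega$. Yet it generates a global solution.
\end{remark}

\section{The strong instability of excited states for the supercritical nonlinearity}
\subsection{Instability framework}
Let $p>5$. The change $\bb U\mapsto\omega^{-1/(p-1)}\bb U(t/\omega,x/\sqrt\omega)$ replaces $(\omega,\alpha)$ by $(1,\alpha/\sqrt\omega)$. We may therefore assume
\[
\omega=1,\qquad\alpha=-(n-k)\tanh\tfrac{(p-1)b}2,\qquad\bb\Phi:=\bb\Phi_k=[Q(\cdot-b),Q(\cdot+b)],
\]
where $Q=Q_1$. Frequencies near the threshold correspond to large $b$, so we must prove strong instability for all large $b$. Throughout this section constants are independent of $b$, the symbol $o(1)$ refers to $b\to\infty$, and $\|\cdot\|$ is the $H^1$-norm.

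The bottom of the spectrum of $\bb H$ is $-\alpha^2/N^2$. Apply this with $\alpha$ replaced by $\alpha N/(n-k)$ and use $|\alpha|<n-k$. The result is
\begin{equation}\label{equiv}
\tfrac{2k}N\|\bb U\|^2\le\|\bb U\|^2+\alpha\rho(\bb U)\le\|\bb U\|^2,\qquad\bb U\in\EE .
\end{equation}
Let $G_*=k\|Q\|_{p+1}^{p+1}$, where norms of $Q$ are taken on $\RR$. By \eqref{Phi} and \eqref{poho}, we have $G(\bb\Phi)>G_*$ and
\begin{equation}\label{limits}
\begin{split}
M(\bb\Phi)&=k\|Q\|_2^2+o(1),\\
E(\bb\Phi)&=\tfrac k2\|Q'\|_2^2-\tfrac1{p+1}G_*+o(1)=\tfrac{p-5}{4(p+1)}G_*+o(1).
\end{split}
\end{equation}

We use the weight \eqref{psi} with $\ell=b$ and $a=1$. It satisfies
\begin{equation}\label{weight}
|\psi'|\le2\sqrt\psi,\qquad\|\sqrt\psi\,\bb\Phi\|_2+\|\sqrt\psi\,\bb\Phi\|_\infty\le C.
\end{equation}
Moreover $\psi\geq b^2$ on the last $n$ edges, and $\psi\geq b^2/4$ on $\{x\le b/2\}$. For $\nu,V_0>0$ define
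\begin{align*}
\mathcal B(\nu,V_0)=\{\bb U\in\Sigma_k:\ &M(\bb U)=M(\bb\Phi),\ E(\bb U)\le E(\bb\Phi),\\
&G(\bb U)>G_*,\ V(\bb U)\le V_0,\ A(\bb U)\le-2\nu\}.
\end{align*}
Theorem \ref{main}$(ii)$ will follow from two propositions.

\begin{proposition}\label{exit}
There are $\nu,V_0>0$ such that, for all large $b$, every $H^1$-neighborhood of $\bb\Phi$ contains data in $\Sigma_k$ whose solution belongs to $\mathcal B(\nu,V_0)$ at some positive time.
\end{proposition}

\begin{proposition}\label{crit}
Let $\nu,V_0>0$. For all large $b$, every solution with data in $\mathcal B(\nu,V_0)$ blows up in finite positive time.
\end{proposition}

\subsection{Linearization and exit from the orbit}
Proposition \ref{exit} plays the role of the ejection lemma of Nakanishi and Schlag \cite{NS}. Here the estimates must be uniform in $b$, although translation of the bumps becomes a zero mode as $b\to\infty$.

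Let $\bb L_1=\bb H+1-p\bb\Phi^{p-1}$ and $\bb L_2=\bb H+1-\bb\Phi^{p-1}$. For $\bb W=\bb W_1+i\bb W_2$ with real $\bb W_j$,
\[
S''(\bb W):=S''(\bb\Phi)(\bb W,\bb W)=(\bb L_1\bb W_1,\bb W_1)+(\bb L_2\bb W_2,\bb W_2).
\]
The corresponding operators on the line are $l_1=-\partial_x^2+1-pQ^{p-1}$ and $l_2=-\partial_x^2+1-Q^{p-1}$. With $\Lambda=xQ'+\frac12Q$, direct computation gives
\begin{equation}\label{alg}
\begin{gathered}
l_1Q'=l_2Q=0,\qquad l_1Q=-(p-1)Q^p,\qquad l_1\Lambda=-2Q-\tfrac{p-5}2Q^p,\\
(\Lambda,Q)=(\Lambda,Q')=(Q^p,Q')=0,\qquad(\Lambda,Q^p)>0 .
\end{gathered}
\end{equation}
Fix a smooth $\zeta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For a Schwartz function $f$ put $f^b=[\zeta f(\cdot-b),0]\in\dom(\bb H)$. For fixed $f,g$ we have
\begin{equation}\label{transfer}
(f^b,g^b)=k(f,g)+o(1),\qquad\|\bb L_jf^b-(l_jf)^b\|_2=o(1).
\end{equation}
Also $\|\bb\Phi-Q^b\|_2+\|\bb\Phi^p-(Q^p)^b\|_2=o(1)$. We shall track four linear functionals of $\bb W$:
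\[
\gamma=(\bb W_1,(Q^p)^b),\quad\beta=(\bb W_2,\Lambda^b),\quad y=(\bb W_1,(Q')^b),\quad z=(\bb W_2,Q^b).
\]

\begin{lemma}\label{coer}
There are $c,C>0$ such that $S''(\bb W)\geq c\|\bb W\|^2-C(\gamma^2+y^2+z^2)$ for all large $b$ and all $\bb W\in\EE_k$.
\end{lemma}

\begin{proof}
Choose cut-offs with $\chi_1^2+\chi_2^2=1$ and $|\chi_j'|\le C/b$, where $\chi_2=[\tilde\chi,0]$, $\tilde\chi=0$ on $[0,b/4]$, and $\tilde\chi=1$ on $[b/2,\infty)$. Then
\[
S''(\bb W)=S''(\chi_1\bb W)+S''(\chi_2\bb W)+O(b^{-2})\|\bb W\|_2^2 .
\]
On the support of $\chi_1$ we have $\bb\Phi=o(1)$ uniformly, so \eqref{equiv} gives $S''(\chi_1\bb W)\geq c\|\chi_1\bb W\|^2$. Extend the nonzero component of $\chi_2\bb W$ by zero to $\RR$, translate it by $b$, and apply \eqref{linecoer}. The three scalar products there equal $\gamma/k$, $y/k$, $z/k$ up to $o(1)\|\bb W\|$. Since $\|\bb W\|\le C(\|\chi_1\bb W\|+\|\chi_2\bb W\|)$, the lemma follows.
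\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
Let $\eta>0$ be small. We write $\delta$ for positive quantities that depend only on $\eta,b$ and tend to zero as $\eta\to0$ and $b\to\infty$.

\emph{Step 1. The data.} By \eqref{alg}, $(l_1\Lambda,\Lambda)<0$. Fix $s>0$ such that $(l_1\Lambda,\Lambda)+s^2(l_2\Lambda,\Lambda)<0$. For arbitrarily small $\varepsilon\in(0,\eta)$ let
\[
\bb U_0=\mu\big(\bb\Phi+\varepsilon(1+is)\Lambda^b\big),
\]
where $\mu>0$ is determined by $M(\bb U_0)=M(\bb\Phi)$. Since $(\bb\Phi,\Lambda^b)=o(1)$, we have $|\mu-1|\le\delta\varepsilon$. Write the solution as $\bb U(t)=e^{it}(\bb\Phi+\bb W(t))$. Then $\|\bb W(0)-\varepsilon(1+is)\Lambda^b\|\le\delta\varepsilon$, and we take $\varepsilon$ so small that $\|\bb W(0)\|<\eta$. By \eqref{transfer} and Taylor's formula, $S(\bb U_0)<S(\bb\Phi)$. Hence $E(\bb U_0)<E(\bb\Phi)$. By \eqref{alg} and \eqref{weight},
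\begin{equation}\label{init}
\min\{\beta(0),\gamma(0)\}\geq c\varepsilon,\qquad\|\bb W(0)\|+\|\sqrt\psi\,\bb W(0)\|_2\le C\varepsilon .
\end{equation}

\emph{Step 2. Estimates while $\|\bb W\|\le\eta$.} The conservation laws give
\[
S''(\bb W)\le C\|\bb W\|^3,\qquad2(\bb W_1,\bb\Phi)=-\|\bb W\|_2^2 .
\]
Let
\[
\bb Z=\bb W-y\frac{(Q')^b}{\|(Q')^b\|_2^2}-iz\frac{Q^b}{\|Q^b\|_2^2},
\]
so that the functionals $y$ and $z$ vanish on $\bb Z$. By \eqref{alg} and \eqref{transfer}, passing from $\bb W$ to $\bb Z$ changes $\gamma$ and $\beta$ by $o(1)\|\bb W\|$, and changes $S''$ by $o(1)\|\bb W\|^2$. Lemma \ref{coer} applied to $\bb Z$ yields
\begin{equation}\label{a}
\|\bb Z\|+|\beta|\le C|\gamma|+\delta\|\bb W\| .
\end{equation}
For a fixed real Schwartz function $f$, equation \eqref{NLS} gives
\begin{align*}
\tfrac d{dt}(\bb W_1,f^b)&=(\bb W_2,\bb L_2f^b)+O(\|\bb W\|^2),\\
\tfrac d{dt}(\bb W_2,f^b)&=-(\bb W_1,\bb L_1f^b)+O(\|\bb W\|^2).
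\end{align*}
In the linear terms on the right we may replace $\bb W$ by $\bb Z$ at the cost of $o(1)\|\bb W\|$, because $l_1Q'=l_2Q=0$. Together with \eqref{a}, this proves the first of the estimates
\begin{equation}\label{b}
|\dot\gamma|+|\dot y|+|\dot z|\le C|\gamma|+\delta\|\bb W\|,\qquad\big|\dot\beta-\tfrac{p-5}2\gamma\big|\le\delta\|\bb W\| .
\end{equation}
The second follows from the formula for $l_1\Lambda$, since mass conservation gives $|(\bb W_1,Q^b)|\le\delta\|\bb W\|$.

\emph{Step 3. Growth.} Suppose that $\|\bb W\|\le\min\{\eta,K\gamma\}$ on an interval $[0,t]$, where $\delta K\le\min\{1,\frac{p-5}4\}$. Then \eqref{a} and \eqref{b} give, with constants independent of $K$,
\[
\dot\beta\geq\tfrac{p-5}4\gamma,\qquad|\dot\gamma|+|\dot y|+|\dot z|\le C\dot\beta,\qquad\|\bb Z\|+\beta\le C\gamma .
\]
Integrating the second inequality and using \eqref{init}, we get $\gamma+|y|+|z|\le C\beta$. As $\|\bb W\|\le\|\bb Z\|+C(|y|+|z|)$, it follows that
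\begin{equation}\label{cone}
\|\bb W\|\le K_0\min\{\beta,\gamma\}
\end{equation}
on $[0,t]$, with $K_0$ independent of $K,\eta,\varepsilon,b$. By \eqref{init}, we may also assume that \eqref{cone} holds at time zero.

Choose $K=2K_0$, and then $\eta$ small and $b$ large. Since $\beta\geq\beta(0)>0$, estimate \eqref{cone} strictly improves the assumption $\|\bb W\|\le K\gamma$. So \eqref{cone} persists as long as $\|\bb W\|\le\eta$. During that time $\dot\beta\geq c\beta$ and $\beta\le C\eta$. Hence there is a first time $t_1<\infty$ with $\|\bb W(t_1)\|=\eta$, and
\begin{equation}\label{end}
\min\{\beta(t_1),\gamma(t_1)\}\geq\frac\eta{K_0},\qquad\int_0^{t_1}\|\bb W\|\,dt\le C\beta(t_1)\le C\eta .
\end{equation}

\emph{Step 4. The state at time $t_1$.} We have the pointwise bound
\[
\big|\im\big(\overline{\bb W}\,\{|\bb\Phi+\bb W|^{p-1}(\bb\Phi+\bb W)-\bb\Phi^p\}\big)\big|\le C\bb\Phi|\bb W|^2.
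\]
Pair the equation for $\bb W$ with $i\psi_R\bb W$, let $R\to\infty$, and use \eqref{weight}. This gives
\[
\tfrac d{dt}\|\sqrt\psi\,\bb W\|_2^2\le C\|\bb W\|\,\|\sqrt\psi\,\bb W\|_2.
\]
By \eqref{init} and \eqref{end}, $\|\sqrt\psi\,\bb W(t_1)\|_2\le C\eta$. In particular $V(t_1)\le V_0$ for a constant $V_0$.

Integrating by parts and using $\sum_j\psi_j'(0)=0$, we find
\[
A(\bb U)=-4\big(\bb W_2,\psi'\bb\Phi'+\bb\Phi\big)+A(\bb W).
\]
Here $\|\psi'\bb\Phi'+\bb\Phi-2\Lambda^b\|_2=o(1)$, and $|A(\bb W(t_1))|\le C\eta^2$. Therefore
\[
A(t_1)\le-8\beta(t_1)+\delta\eta,\qquad G(t_1)\geq G(\bb\Phi)+(p+1)\gamma(t_1)-\delta\eta,
\]
the second inequality being Taylor's formula. Fix $\eta$ small enough. For all large $b$, \eqref{end} gives $A(t_1)\le-2\eta/K_0$ and $G(t_1)>G(\bb\Phi)>G_*$. Thus $\bb U(t_1)\in\mathcal B(\eta/K_0,V_0)$.
\end{proof}

\subsection{Blow-up analysis}
With $\ell=b$, Proposition \ref{virial}$(ii)$ contains an error term of size $b\rho$. A bound on $V$ only gives $b\rho\le C\|\bb U\|$, which is harmless when $\|\bb U\|$ is large. The next lemma handles the remaining times.

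\begin{lemma}\label{trace}
Let $V_0,D,T>0$. There is $C$ such that, for all $b\geq1$ and every solution in $\Sigma_k$ on an interval $[0,t_*]\subset[0,T]$ with $V(t)\le V_0$,
\[
\int_{\{t\in[0,t_*]\,:\,\|\bb U(t)\|\le D\}}\rho(t)\,dt\le\frac C{b^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{equiv}, the group $e^{-it\bb H}$ is bounded on $\EE$ uniformly in $t$ and $b$. Also $\||\bb U|^{p-1}\bb U\|\le C\|\bb U\|^p$. So Duhamel's formula gives $\tau,D'>0$ such that $\|\bb U(t_0)\|\le D$ implies $\|\bb U(t)\|\le D'$ for $|t-t_0|\le\tau$. We are free to decrease $\tau$. Divide $[0,t_*]$ into at most $T/\tau+1$ intervals of length at most $\tau$. It suffices to bound $\int_J\rho\,dt$ for each such interval $J$ on which $\|\bb U\|\le D'$.

For $\bb U=[u,v]$ and $x\in\RR$ set
\[
w(t,x)=\tfrac1N\chi(4|x|/b)\,\big(ku(t,|x|)+nv(t,|x|)\big).
\]
Then $|w(t,0)|^2=\rho(t)$. Testing \eqref{NLS} against functions that are equal on all edges, we get
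\[
i\partial_tw+\partial_x^2w=\tfrac{2\alpha}Nw(t,0)\,\delta_0+f\quad\text{in }H^{-1}(\RR).
\]
Here $\delta_0$ is the Dirac mass, and $f$ collects the localized nonlinearity and the terms with derivatives of the cut-off. The mass of $\bb U$ in $\{x\le b/2\}$ is at most $4V_0/b^2$, and the derivatives of the cut-off are $O(1/b)$. Hence $\|w\|_2+\|f\|_2\le C/b$ on $J$.

Apply Duhamel's formula for the free group on $J$. The initial value and $f$ are handled by the $L^4_tL^\infty_x$ Strichartz estimate \cite[Section 2.3]{Caz}. For the Dirac term we use $\|e^{it\partial_x^2}\delta_0\|_\infty=(4\pi|t|)^{-1/2}$ and Young's inequality. This yields
\[
\|w\|_{L^4(J,L^\infty)}\le\frac Cb+C\tau^{1/2}\|w\|_{L^4(J,L^\infty)}.
\]
For small $\tau$, independent of $b$, the last term can be absorbed. Then $\int_J\rho\,dt\le C/b^2$.
\end{proof}

In Step 1 below, a nonzero derivative of the variance keeps the solution away from the soliton. This idea comes from Duyckaerts and Roudenko \cite{DR}, who build on an inequality of Banica \cite{Ban}.

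\begin{proof}[Proof of Proposition \ref{crit}]
Constants may now depend on $\nu$ and $V_0$.

\emph{Step 1.} We claim that there is $\kappa>0$ such that, for large $b$, no $\bb U\in\Sigma_k$ satisfies
\begin{gather*}
M(\bb U)=M(\bb\Phi),\qquad E(\bb U)\le E(\bb\Phi),\qquad V(\bb U)\le V_0,\\
A(\bb U)\le-\nu,\qquad G_*\le G(\bb U)\le(1+\kappa)G_* .
\end{gather*}
Otherwise there is a sequence of such functions $\bb U=[u,v]$ with $b\to\infty$ and $G(\bb U)\to G_*$. It is bounded in $H^1$ by \eqref{equiv}. Since $\|v\|_2^2\le V_0/b^2$, we have $v\to0$ in $L^\infty\cap L^{p+1}$, and so $\rho(\bb U)\to0$. Then \eqref{limits} gives $\limsup\|\bb U'\|_2^2\le k\|Q'\|_2^2$.

Extend $f=(|u|-|u(0)|)_+$ by zero to a function in $H^1(\RR)$. We have $\limsup\|f\|_2\le\|Q\|_2$. Also $\|f\|_{p+1}\to\|Q\|_{p+1}$, because $0\le|u|^{p+1}-f^{p+1}\le(p+1)|u(0)||u|^p$. By \eqref{GN}, $\liminf\|f'\|_2\geq\|Q'\|_2$. Since $\||\bb U|'\|_2^2\geq k\|f'\|_2^2$, we conclude that $\|\bb U'\|_2^2-\||\bb U|'\|_2^2\to0$.

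On the other hand, $|\im(\overline{\bb U}\bb U')|^2=|\bb U|^2(|\bb U'|^2-||\bb U|'|^2)$ almost everywhere on each edge. By \eqref{weight} and the Cauchy--Schwarz inequality,
\[
\nu^2\le A(\bb U)^2\le16V_0\big(\|\bb U'\|_2^2-\||\bb U|'\|_2^2\big).
\]
This contradiction proves the claim.

\emph{Step 2.} Let $T=V_0/\nu+1$. Suppose that a solution with data in $\mathcal B(\nu,V_0)$ exists on $[0,T]$. Let $t_*\in(0,T]$ be maximal such that $A\le-\nu$ on $[0,t_*]$. On this interval $V\le V_0$. Since $G(0)>G_*$, Step 1 and continuity give $G>(1+\kappa)G_*$ there. By \eqref{equiv} and the conservation laws, $\|\bb U\|^2\le CG$. So, for large $b$, \eqref{limits} gives
\[
16E-\tfrac{4(p-5)}{p+1}G\le o(1)-\tfrac{4(p-5)}{p+1}(G-G_*)\le-c\|\bb U\|^2 .
\]
By Proposition \ref{virial}$(ii)$,
\[
A(t_*)\le-2\nu+\int_0^{t_*}\big(Cb\rho(t)-c\|\bb U(t)\|^2\big)dt .
\]
Now $b\rho\le2b\|v\|_2\|v'\|_2\le2\sqrt{V_0}\,\|\bb U\|$. Hence there is $D$, independent of $b$, such that the integrand is negative whenever $\|\bb U(t)\|>D$. Lemma \ref{trace} then gives $A(t_*)\le-2\nu+C/b$, which is less than $-\nu$ for large $b$. By maximality $t_*=T$, and so $V(T)\le V_0-\nu T<0$. This is impossible, and the solution blows up no later than $T$.
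\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Take $\nu,V_0$ from Proposition \ref{exit}, and choose $b_0$ such that Propositions \ref{exit} and \ref{crit} both apply for $b>b_0$. For such $b$, there are data in $\Sigma_k$ arbitrarily close to $\bb\Phi$ whose solutions enter $\mathcal B(\nu,V_0)$ and then blow up. Undoing the scaling, we obtain the assertion with
\[
\omega_k^\sharp=\frac{\alpha^2}{(N-2k)^2}\coth^2\frac{(p-1)b_0}2.\qedhere
\]
\end{proof}

\section*{Appendix}
Section 4 uses the following classical facts about the line soliton $Q$. The first is the Pohozaev identity
\begin{equation}\label{poho}\tag{A.1}
\|Q'\|_2^2=\tfrac{p-1}{2(p+1)}\|Q\|_{p+1}^{p+1}.
\end{equation}
The second is the sharp Gagliardo--Nirenberg inequality \cite{W83}:
\begin{equation}\label{GN}\tag{A.2}
\frac{\|f\|_{p+1}^{p+1}}{\|Q\|_{p+1}^{p+1}}\le\Big(\frac{\|f\|_2}{\|Q\|_2}\Big)^{\frac{p+3}2}\Big(\frac{\|f'\|_2}{\|Q'\|_2}\Big)^{\frac{p-1}2},\qquad f\in H^1(\RR).
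\end{equation}
Finally, $l_2\geq0$ with kernel spanned by $Q$, while $l_1$ has exactly one negative eigenvalue and kernel spanned by $Q'$ (see \cite{W85}). These properties imply that, for real $f_1,f_2\in H^1(\RR)$,
\begin{equation}\label{linecoer}\tag{A.3}
\begin{split}
(l_1f_1,f_1)+(l_2f_2,f_2)\geq{}&c\big(\|f_1\|_{H^1}^2+\|f_2\|_{H^1}^2\big)\\
&-C\big((f_1,Q^p)^2+(f_1,Q')^2+(f_2,Q)^2\big).
\end{split}
\end{equation}
Indeed, $l_1Q=-(p-1)Q^p$ shows that $Q$ is a negative direction for the form of $l_1$, and that $\{Q^p\}^\perp$ is its orthogonal complement with respect to this form. So the form is nonnegative on $\{Q^p\}^\perp$ and vanishes there only on multiples of $Q'$. Both forms are compact perturbations of the $H^1$-product. They are therefore coercive on $\{Q^p,Q'\}^\perp$ and $\{Q\}^\perp$ respectively, which gives \eqref{linecoer}.

\end{document}
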